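\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\hyp}[1]{\hat{\mathfrak{#1}}}
\newcommand{\hs}[1]{\mathfrak{#1}}
\newcommand{\Hyp}{\hat{\mathcal{H}}}
\newcommand{\IH}{\widehat{\mathcal{IH}}}

\title{Quasiconvexity in cube complexes without folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Beeker and Lazarovich that detects quasiconvexity of a subgroup of a cubulated hyperbolic group from its hyperplane stabilizers. The proof uses only paths and medians in the given cube complex, and it applies to finitely generated subgroups as well as to finitely presented ones.
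\end{abstract}

\section{Introduction}

Many hyperbolic groups act properly and cocompactly on CAT(0) cube complexes \cite{Sag95,BeWi12}, and their quasiconvex subgroups are central to the theory of such actions \cite{HaWi08,Ago13}. Haglund \cite{Hag08} and Sageev--Wise \cite{SaWi15} showed that these subgroups act cocompactly on convex subcomplexes. Not every finitely generated subgroup is of this kind, even when the complex is two dimensional \cite{Wis98}.

Beeker and Lazarovich \cite{BeLa18} found that the quasiconvex subgroups can be recognized by how they stabilize hyperplanes. For a CAT(0) cube complex $\X$, write $\Hyp$ for the set of its hyperplanes and $\IH$ for the set of non-empty intersections $\hyp{h}_1\cap\dots\cap\hyp{h}_n$ of $n\ge0$ hyperplanes, the case $n=0$ giving $\X$ itself. The purpose of this paper is to give a direct proof of their theorem, in the following slightly stronger form.

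\begin{theorem}\label{thm:main}
Suppose that a hyperbolic group $G$ acts properly and cocompactly on a finite dimensional CAT(0) cube complex $\X$. For a finitely generated subgroup $H\le G$, the following conditions are equivalent.
\begin{enumerate}
\item[(1)] $H$ is quasiconvex in $G$.
\item[(2)] $\Stab_H(\hyp{t})$ is finitely presented for every $\hyp{t}\in\IH$.
\item[(2$'$)] $\Stab_H(\hyp{t})$ is finitely generated for every $\hyp{t}\in\IH$.
\item[(3)] $\Stab_H(\hyp{k})$ is quasiconvex in $G$ for every $\hyp{k}\in\Hyp$.
\item[(4)] $H$ is hyperbolic, and $\Stab_H(\hyp{k})$ is quasiconvex in $H$ for every $\hyp{k}\in\Hyp$.
\end{enumerate}
\end{theorem}

Theorem 1.1 of \cite{BeLa18} is the equivalence of (1), (2), (3) and (4) for finitely presented $H$. Whether finite generation suffices is left open there. It cannot be omitted altogether: if $G$ is free and $\X$ is its Cayley tree, then every subgroup satisfies (3).

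The substance of the theorem is the implication (3)$\implies$(1). In \cite{BeLa18} it is proved by building a new cube complex from tracks in a presentation complex of $H$, developing a theory of quotients of pocsets, factoring the map to $\X$ through finitely many Stallings' folds, and showing that $H$ acts cocompactly on the last complex of the sequence. Folds were also used by Brown \cite{Bro16} for VH square complexes, and by Dani--Levcovitz \cite{DaLe21} for right-angled Coxeter groups.

We work inside $\X$ instead. Thicken an orbit of $H$ to a connected set $Y$ of vertices. Condition (3) says that $Y$ is uniformly quasiconvex along the hyperplanes. It follows that a path in $Y$ with both ends in a halfspace can be rerouted into that halfspace while staying near $Y$. This is enough to keep the median $m(x,y,z)$ near $Y$ when $z$ lies on an edge of $Y$ whose hyperplane separates $x,y\in Y$. As $z$ travels from $x$ to $y$, these medians pass close to every point of a geodesic from $x$ to $y$, and so $Y$ is quasiconvex.

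Some ingredients are borrowed. Lemma \ref{lem:hull} is the convex hull estimate behind the results of \cite{Hag08,SaWi15}; we include its short proof. Rerouting a path along a hyperplane is a familiar device. For actions on trees it is the usual way to see that quasiconvex edge groups have quasiconvex vertex groups (for that result see \cite{KhMy98}), and Groves--Manning \cite{GrMa23} extended that result to cocompact actions on cube complexes. Finally, the elementary implications and the induction on dimension in Section \ref{sec:subgroups} follow \cite{BeLa18}. What is new is Proposition \ref{prop:criterion}, which takes the place of the resolution and the folds. No result of \cite{BeLa18} is used.

\section{Preliminaries}

\subsection{CAT(0) cube complexes}

We work with the vertices of $\X$ and the graph metric $d$ of its $1$-skeleton. Paths and geodesics are edge paths, and halfspaces are regarded as sets of vertices. We write $\hyp{h}$ for the hyperplane bounding a halfspace $\hs{h}$, and $N(\hyp{h})$ for the set of endpoints of the edges dual to $\hyp{h}$.

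For a set $A$ of vertices, $A^{+K}$ is the set of vertices at distance at most $K$ from $A$. The set $A$ is \emph{connected} if any two of its vertices are joined by a path in $A$. It is \emph{$K$-quasiconvex} if every geodesic with endpoints in $A$ lies in $A^{+K}$, and \emph{convex} if this holds with $K=0$.

We use the following basic facts \cite{Sag95,Che00}.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C:dist} The endpoints of an edge are separated by its dual hyperplane and by no other. The distance between two vertices is the number of hyperplanes separating them. Halfspaces are convex.
\item\label{C:median} Any three vertices $x,y,z$ have a \emph{median} $m(x,y,z)$, a vertex that lies on a geodesic between each two of them. A halfspace contains the median if and only if it contains at least two of $x,y,z$.
\item\label{C:hyp} A hyperplane is a CAT(0) cube complex of dimension less than $\dim\X$, whose own hyperplanes are its non-empty intersections with the other hyperplanes of $\X$. A point lies on at most $\dim \X$ hyperplanes.
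\end{enumerate}

\subsection{Hyperbolic groups}

From now on $G$ and $\X$ are as in Theorem \ref{thm:main}. The $1$-skeleton of $\X$ is then uniformly locally finite and hyperbolic. Let $\beta(K)$ be the largest number of edges in a ball of radius $K$ about a vertex. By hyperbolicity there is a constant $\delta$ such that
\begin{equation}\label{eq:bigon}
d(u,v)\le\delta\quad\text{if $u,v$ lie on geodesics from $x$ to $y$ and $d(x,u)=d(x,v)$.}
\end{equation}

We also need four standard facts on quasiconvex subgroups. For the first three see \cite[III.H.1.7, III.$\Gamma$.3 and III.$\Gamma$.4]{BrHa99}. The fourth holds because $N(\hyp{k})$ is convex and $\Stab_G(\hyp{k})$ has finitely many orbits in it.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q:orbit} Let $L\le G$, and let $A$ be a non-empty finite union of $L$-orbits of vertices. Then $L$ is quasiconvex in $G$ if and only if $A$ is $K$-quasiconvex for some $K$.
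\item\label{Q:sub} A quasiconvex subgroup $L$ of a hyperbolic group is hyperbolic, hence finitely presented. A subgroup of $L$ is quasiconvex in $L$ if and only if it is quasiconvex in the ambient group.
\item\label{Q:int} In a hyperbolic group, a finite intersection of quasiconvex subgroups is quasiconvex.
\item\label{Q:stab} For every hyperplane $\hyp{k}$, the group $\Stab_G(\hyp{k})$ is quasiconvex in $G$ and acts properly and cocompactly on $\hyp{k}$.
\end{enumerate}

\section{Paths and halfspaces}

The goal of this section is Proposition \ref{prop:criterion}, a criterion for a connected set of vertices to be quasiconvex. It rests on two easy lemmas. The first says that a vertex far from a quasiconvex set is cut off from it by a hyperplane.

\begin{lemma}[cf.\ \cite{Hag08,SaWi15}]\label{lem:hull}
Let $A$ be a non-empty $K$-quasiconvex set of vertices. If every halfspace containing the vertex $p$ meets $A$, then $d(p,A)\le\beta(K)$.
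\end{lemma}

\begin{proof}
Let $a\in A$ be closest to $p$, and let $\hs{h}$ be a halfspace containing $p$ but not $a$. Choose $b\in A\cap\hs{h}$ and put $m=m(a,b,p)$, so that $m\in\hs{h}$. Since $m$ lies on a geodesic from $p$ to $a$, we have $d(m,a)=d(m,A)$. Since it lies on a geodesic from $a$ to $b$, we have $d(m,A)\le K$. Thus $\hyp{h}$, which separates $a$ from $m$, is dual to an edge in the ball of radius $K$ about $a$. Hence at most $\beta(K)$ hyperplanes separate $p$ from $a$.
\end{proof}

The second lemma reroutes a path into a halfspace.

\begin{lemma}\label{lem:reroute}
Let $Y$ be a connected set of vertices, and let $\hs{h}$ be a halfspace such that $Y\cap N(\hyp{h})$ is $K$-quasiconvex. Then any two vertices of $Y\cap\hs{h}$ are joined by a path in $Y^{+K}\cap\hs{h}$.
\end{lemma}

\begin{proof}
Join them by a path in $Y$. If it leaves $\hs{h}$, let $a$ be the vertex just before its first exit and $b$ the vertex just after its last return, and replace the part between them by a geodesic. This geodesic lies in $\hs{h}$ by convexity, and in $Y^{+K}$ because $a,b\in Y\cap N(\hyp{h})$.
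\end{proof}

\begin{proposition}\label{prop:criterion}
Let $Y$ be a connected set of vertices. Suppose that for every hyperplane $\hyp{h}$, the set $Y\cap N(\hyp{h})$ is $K$-quasiconvex and the set $Y^{+K}\cap N(\hyp{h})$ is $K'$-quasiconvex. Then $Y$ is $(\delta+\beta(K')+K)$-quasiconvex.
\end{proposition}

\begin{proof}
Let $v$ be a vertex on a geodesic from $x\in Y$ to $y\in Y$. We may assume that $v\neq y$.

We first find a median near $v$. For a vertex $z$ put $f(z)=d(x,m(x,y,z))$. By \ref{C:dist} and \ref{C:median}, this is the number of hyperplanes that separate $x$ from both $y$ and $z$. So $f$ changes by one across an edge whose hyperplane separates $x$ from $y$, and does not change across any other edge. Follow a path in $Y$ from $x$ to $y$. Since
\[ f(x)=0\le d(x,v)<d(x,y)=f(y), \]
the path has an edge $zz'$ with $f(z)=d(x,v)$ and $f(z')=d(x,v)+1$. The hyperplane $\hyp{k}$ dual to this edge separates $x$ from $y$. The median $p=m(x,y,z)$ lies on a geodesic from $x$ to $y$, and $d(x,p)=d(x,v)$. Hence $d(v,p)\le\delta$ by \eqref{eq:bigon}.

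Now let $A=Y^{+K}\cap N(\hyp{k})$, and note that $z\in A$. We claim that every halfspace $\hs{h}$ containing $p$ meets $A$. This is clear if $z\in\hs{h}$. Otherwise $x,y\in\hs{h}$ by \ref{C:median}, and Lemma \ref{lem:reroute} joins $x$ to $y$ by a path in $Y^{+K}\cap\hs{h}$. That path must cross $\hyp{k}$, so it contains a vertex of $A\cap\hs{h}$, proving the claim.

Lemma \ref{lem:hull} now gives $d(p,A)\le\beta(K')$. As $A\subseteq Y^{+K}$, we conclude that $d(v,Y)\le\delta+\beta(K')+K$.
\end{proof}

\section{Quasiconvex subgroups}\label{sec:subgroups}

To apply the criterion we need constants that do not depend on the hyperplane. They are supplied by the group action.

\begin{lemma}\label{lem:uniform}
Let $H\le G$ satisfy condition (3), and let $Y$ be a finite union of $H$-orbits of vertices. Then there is $K$ such that $Y\cap N(\hyp{h})$ is $K$-quasiconvex for every hyperplane $\hyp{h}$.
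\end{lemma}

\begin{proof}
By local finiteness, the pairs $(v,\hyp{h})$ with $v\in Y\cap N(\hyp{h})$ fall into finitely many $H$-orbits. An element of $H$ that carries $(v,\hyp{h})$ to $(v',\hyp{h})$ lies in $\Stab_H(\hyp{h})$. So each $Y\cap N(\hyp{h})$ is a finite union of $\Stab_H(\hyp{h})$-orbits, and is quasiconvex by \ref{Q:orbit}. Up to the action of $H$ only finitely many of these sets are non-empty, so one constant serves for all.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(3)$\implies$(1). Fix a vertex $o$ and a finite generating set $S$ of $H$, and join $o$ to $so$ by a path for each $s\in S$. Let $Y$ consist of the $H$-translates of $o$ and of the vertices of these paths. Then $Y$ is connected and is a finite union of $H$-orbits. Apply Lemma \ref{lem:uniform} to $Y$ to get $K$. By local finiteness $Y^{+K}$ is also a finite union of $H$-orbits, so we may apply the lemma to it and get $K'$. By Proposition \ref{prop:criterion} the set $Y$ is quasiconvex, and by \ref{Q:orbit} so is $H$.

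(1)$\implies$(3) and (4). The group $\Stab_H(\hyp{k})=H\cap\Stab_G(\hyp{k})$ is quasiconvex in $G$ by \ref{Q:int} and \ref{Q:stab}. By \ref{Q:sub}, $H$ is hyperbolic and $\Stab_H(\hyp{k})$ is quasiconvex in $H$.

For the remaining implications, let $\hyp{t}\in\IH$, and let $\hyp{h}_1,\dots,\hyp{h}_n$ be all the hyperplanes containing $\hyp{t}$. Their intersection is $\hyp{t}$, and $\Stab_H(\hyp{t})$ permutes them. Therefore
\begin{equation}\label{eq:index}
\bigcap_{i=1}^n\Stab_H(\hyp{h}_i)\ \text{ is a finite index subgroup of }\ \Stab_H(\hyp{t}),
\end{equation}
where the intersection is $H$ if $n=0$.

(4)$\implies$(2). Apply \ref{Q:int} and \ref{Q:sub} in the hyperbolic group $H$. The intersection in \eqref{eq:index} is finitely presented, and hence so is $\Stab_H(\hyp{t})$.

(2)$\implies$(2$'$) is trivial.

(2$'$)$\implies$(1). We use induction on $\dim\X$, for all $G$, $\X$ and $H$ at once. In dimension $0$ the group $G$ is finite. In positive dimension, fix a hyperplane $\hyp{k}$, and put $G'=\Stab_G(\hyp{k})$ and $H'=\Stab_H(\hyp{k})$. By \ref{Q:stab}, \ref{Q:sub} and \ref{C:hyp}, the group $G'$ is hyperbolic and acts properly and cocompactly on the CAT(0) cube complex $\hyp{k}$, which has smaller dimension. The subgroup $H'$ is finitely generated by (2$'$).

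Let $\hyp{t}$ be a non-empty intersection of hyperplanes of $\hyp{k}$. Then $\hyp{t}\in\IH$ and $\hyp{t}\subseteq\hyp{k}$. So $\Stab_{H'}(\hyp{t})$ contains the intersection in \eqref{eq:index}, has finite index in $\Stab_H(\hyp{t})$, and is finitely generated. By induction $H'$ is quasiconvex in $G'$, and hence in $G$ by \ref{Q:stab} and \ref{Q:sub}. Since $\hyp{k}$ was arbitrary, (3) holds, and we have already shown that (3) implies (1).
\end{proof}

\begin{remark}
The last section of \cite{BeLa18} adds one more equivalent condition, Property CC: the group $H$ acts cocompactly on a CAT(0) cube complex that embeds $H$-equivariantly in $\X$, isometrically for the combinatorial metric. This too is covered by the above. If it holds, then $H$ is undistorted by the \v{S}varc--Milnor lemma, and so is quasiconvex. Conversely, suppose that an orbit $A$ of $H$ is $K$-quasiconvex. The intersection of all halfspaces containing $A$ is $H$-invariant and convex, and lies in $A^{+\beta(K)}$ by Lemma \ref{lem:hull}. It therefore spans a convex subcomplex on which $H$ acts cocompactly.
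\end{remark}

\end{document}
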